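# A short proof that almost all transverse-free plane curves are trivially transverse-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez, Villarreal, Watson and Whyte determined the asymptotic density of plane curves over $\mathbb F_q$ that meet no $\mathbb F_q$-line transversely. We give a short proof of their theorem, with a smaller error term when $q$ is a prime or the square of a prime. The main step is to complete the set of rational singular points to a smallest blocking set, and then to count blocking sets.

## 1. The theorem

Let $R_d$ be the space of forms of degree $d$ in $\mathbb F_q[x_0,x_1,x_2]$. The *density* of a set $E$ of forms is
$$\mu(E)=\lim_{d\to\infty}|E\cap R_d|/|R_d|.$$
All lines are defined over $\mathbb F_q$. There are $N=q^2+q+1$ lines and $N$ rational points in $\mathbb P^2$.

Given a form $f$, call a closed point of a line $\ell$ a *contact point* of $\ell$ if $f|_\ell$ vanishes there to order at least $2$. Let $\Omega$ be the set of *transverse-free* forms, those for which every line has a contact point.

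A set of rational points is *blocking* if it meets every line. It is *minimal* if no proper subset is blocking. The $q+1$ rational points of a line form a minimal blocking set, and no blocking set is smaller. For square $q$, the *Baer subplanes* are the images of $\mathbb P^2(\mathbb F_{\sqrt q})$ under $\mathrm{PGL}_3(\mathbb F_q)$. They are minimal blocking sets of size $q+\sqrt q+1$ [6], and their number is
$$N'=\frac{|\mathrm{PGL}_3(\mathbb F_q)|}{|\mathrm{PGL}_3(\mathbb F_{\sqrt q})|}=(q^3+q\sqrt q)(q+1).$$
Put $N'=0$ for nonsquare $q$, and set
$$L=Nq^{-3(q+1)},\qquad L'=N'q^{-3(q+\sqrt q+1)}.$$
All implied constants are absolute.

**Theorem 1.** *For all prime powers $q$,*
$$\mu(\Omega)=L\left(1+O\big(q^{-3\sqrt q+2}\big)\right).\tag{1}$$
*If $q$ is a prime or the square of a prime, then*
$$\mu(\Omega)=(L+L')\left(1+O\big(q^{-(q+1)/2}\big)\right).\tag{2}$$

We deduce this from the following estimate.

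**Theorem 2.** *Suppose that every blocking set with fewer than $b$ points contains a line or a Baer subplane. Then*
$$\mu(\Omega)=L+L'+O\big(q^{-2q-b}+4^q q^{2-4q}\big).$$

### Previous work

Asgarli and Freidin [1] bounded the density of smooth transverse-free curves, using Poonen's Bertini theorem [9]. Theorem 1, with the larger error $O((q/2)^{-(q+1)/2})$ in (2), is the main theorem of Lopez, Villarreal, Watson and Whyte [8]. Theirs is the only earlier proof I know of.

### What is new

The contribution is a simpler proof, which also saves the factor $2^{(q+1)/2}$ in (2). It replaces the three main parts of [8].

* **Densities.** Sections 2 and 4 of [8] build a calculus of conditional densities on Poonen's Bertini theorems and prove a negative correlation theorem. We use interpolation at finitely many points and a union bound (Lemma 3). No Bertini theorem or correlation inequality is needed.
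* **Counting.** A direct encoding of blocking sets (Lemma 5) replaces a quotient of binomial coefficients and its estimation by convexity and Stirling's formula.
* **Non-blocking singular sets.** In [8], sets one point short of blocking need a second density estimate, and the other sets need a stability lemma proved by a greedy algorithm. Passing to a smallest blocking superset (Section 4) makes both unnecessary.

From [8] we keep the plan of sorting curves by their rational singular points and using the Jamison–Brouwer–Schrijver bound. We also keep the treatment of the main term, the binomial sum in Case 3 below, and the observation that $2k$ points determine a minimal blocking set of size $q+k$. No result of [8] is assumed.

As in [8], known theorems on the smallest blocking sets supply the value of $b$. They enter only in Section 5, and the statement in the title does not need them.

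We assume $q\ge3$, since a single value of $q$ affects only the implied constants.

## 2. A union bound

The *jet* of $f\in R_d$ at a closed point $P$ is the class of $f/x_i^d$ in $\mathcal O_P/\mathfrak m_P^2$, where $x_i$ is a fixed coordinate not vanishing at $P$. For any finite set of closed points and all large $d$, the linear map sending $f$ to its jets at these points is surjective. This is ordinary interpolation; see [9, Lemma 2.1]. So these jets are independent and uniform when $f$ is uniform in $R_d$.

In particular, for large $d$:

* a rational point is singular (has jet zero) with probability $q^{-3}$;
* a closed point $P\in\ell$ is a contact point of $\ell$ with probability $q^{-2\deg P}$.

Let $\Sigma(f)$ be the set of rational singular points of $f$. A point of $\Sigma(f)$ is a contact point of every line through it. Conversely, a common contact point of two distinct lines lies in $\Sigma(f)$. Indeed, it is rational, and $f$ vanishes there together with its derivatives in two independent directions.

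For a set $S$ of rational points, let $m(S)$ be the number of lines missing $S$. Put
$$\Omega_S=\{f\in\Omega:\Sigma(f)=S\},\qquad \theta=\frac1{q-2}.$$

**Lemma 3.** *The density $\mu(\Omega_S)$ exists and is at most $\theta^{\,3|S|+m(S)}$.*

*Proof.* A line has $q+1$ points of degree $1$ and at most $q^j$ closed points of degree $j\ge2$. Hence
$$\sum_{P\in\ell}q^{-2\deg P}\le \frac1{q^2}+\frac1{q-1}\le\theta .$$

For $r\geq1$, let $E_r\subseteq\Omega_S$ be the event that $\Sigma(f)=S$ and every line has a contact point of degree at most $r$. It depends on finitely many jets, so $\mu(E_r)$ exists.

For $f\in E_r$, choose such a contact point $P_\ell$ on each line $\ell$ missing $S$. These points lie outside $S=\Sigma(f)$, so they are distinct. A union bound over the choices of distinct points gives
$$\mu(E_r)\le q^{-3|S|}\prod_{\ell\cap S=\emptyset}\ \sum_{P\in\ell}q^{-2\deg P}\le\theta^{\,3|S|+m(S)}.$$

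If $f\in\Omega_S\setminus E_r$, then some $f|_\ell$ is a nonzero multiple of $g^2$, with $g$ irreducible of degree $j>r$. The restriction $f|_\ell$ is a uniform binary form of degree $d$. So for given $\ell$ and $g$ this has probability at most $q^{-2j}$, and it is impossible if $2j>d$. Thus, for every $d$, the event $\Omega_S\setminus E_r$ has probability at most
$$N\sum_{j>r}q^jq^{-2j}\le Nq^{-r}.$$
It follows that $\mu(\Omega_S)$ exists and equals $\lim_{r\to\infty}\mu(E_r)$. ∎

In particular, the density $\mu(\Omega)=\sum_S\mu(\Omega_S)$ exists.

## 3. Counting blocking sets

The next lemma is the theorem of Jamison [7] and Brouwer–Schrijver [5], in the form given by Blokhuis and Brouwer [3]. We include the classical polynomial proof.

**Lemma 4.** *If $X$ is blocking and $X\setminus\{P\}$ is not, then at least $2q+1-|X|$ lines meet $X$ exactly in $P$.*

*Proof.* Suppose there are $h\ge1$ such lines. Take one as the line at infinity, delete $P$ from $X$, and add an affine point on each of the other $h-1$ lines. This gives a set $A\subseteq\mathbb F_q^2$ of size $|X|+h-2$ that meets every affine line. Translate so that $0\in A$, and put
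$$g(u,v)=\prod_{(x,y)\in A\setminus\{0\}}(1-ux-vy).$$
Then $g(0,0)=1$. At every other $(u,v)\in\mathbb F_q^2$ we have $g(u,v)=0$, because the line $ux+vy=1$ meets $A\setminus\{0\}$. So the values of $g$ on $\mathbb F_q^2$ sum to $1$.

Since $\sum_{u\in\mathbb F_q}u^i=0$ for $0\le i<q-1$, every monomial of degree less than $2q-2$ sums to $0$ over $\mathbb F_q^2$. Hence $|X|+h-3=\deg g\ge2q-2$. ∎

A well-known consequence is that
$$|B\cup B'|\ge2q+1\quad\text{for distinct minimal blocking sets }B,B'.\tag{3}$$
Indeed, take $P\in B\setminus B'$. At least $2q+1-|B|$ lines meet $B$ exactly in $P$, and they meet $B'$ in distinct points outside $B$.

**Lemma 5.** *For $n\le2q$, there are at most $e^3q^{2n-2q}$ blocking sets of size $n$.*

*Proof.* Fix an ordering of the lines. Let $B$ be a minimal blocking set of size $q+k$, where $1\le k\le q$. List $2k$ distinct points of $B$ by repeating the following step: take the first line missing all points listed so far, and list a point of $B$ on it. Such a line exists because $B$ is minimal and $2k\le|B|$.

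At each step the line is determined by the earlier points, so at most $(q+1)^{2k}$ lists can arise. By (3), two distinct minimal blocking sets of size $q+k$ share fewer than $2k$ points, so their lists differ. Hence there are at most $(q+1)^{2k}$ such sets.

Every blocking set of size $q+k$ consists of a minimal one and $j$ further points, for some $0\le j<k$. Since $N\le(q+1)^2$, the number of these sets is at most
$$\sum_{j<k}(q+1)^{2(k-j)}\frac{N^j}{j!}\le e\,(q+1)^{2k}\le e^3q^{2k}.\qquad∎$$

## 4. Proof of Theorem 2

Let $G$ be the set of forms $f$ for which $\Sigma(f)$ contains a line or a Baer subplane. Then $G\subseteq\Omega$. There are $O(q^4)$ lines and Baer subplanes, and by (3) any two of them together have at least $2q+1$ points. The first two inclusion–exclusion bounds therefore give
$$\mu(G)=L+L'+O\big(q^8q^{-3(2q+1)}\big).\tag{4}$$

By Lemma 3,
$$\mu(\Omega\setminus G)\le\sum_S\theta^{\,3|S|+m(S)},$$
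where $S$ runs over the sets containing no line and no Baer subplane. To estimate the sum, we use that $\theta\le1$ and that $\theta^j=O(q^{-j})$ for $0\le j\le6q$.

For each $S$, fix a smallest blocking set $X\supseteq S$, and write
$$s=|S|,\qquad m=m(S),\qquad n=|X|,\qquad t=n-s.$$

**Case 1: $n\le2q-2$ and $t=0$.** Here $S$ is blocking, so $n\ge b$. By Lemma 5, these sets contribute at most
$$\sum_{b\le n\le2q-2}e^3q^{2n-2q}\,\theta^{3n}=O\big(q^{-2q-b}\big).$$

**Case 2: $n\le2q-2$ and $t\ge1$.** By the choice of $X$, Lemma 4 applies to each of the $t$ points of $X\setminus S$. The lines it provides miss $S$, and different points give different lines. So $m\ge t(2q+1-n)$, and
$$3s+m\ \ge\ 3n+t(2q-2-n)\ \ge\ 2n+2q-2 .$$
Each $X$ has $2^n$ subsets. By Lemma 5, these sets contribute at most
$$\sum_{n\le2q-2}2^n e^3q^{2n-2q}\,\theta^{\,2n+2q-2}=O\big(4^qq^{2-4q}\big).$$

**Case 3: $n\ge2q-1$.** Any two lines meet, so the lines missing $S$ can be blocked two at a time. Thus $t\le\lceil m/2\rceil$, and
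$$3s+m\ \ge\ s+2n-1\ \ge\ s+4q-3 .$$
Since $N\theta=q+O(1)$, these sets contribute at most
$$\theta^{4q-3}\sum_s\binom Ns\theta^s=\theta^{4q-3}(1+\theta)^N=O\big(e^qq^{3-4q}\big).$$

This last bound and the error in (4) are both $O(4^qq^{2-4q})$. Adding (4) and the three cases proves Theorem 2. ∎

## 5. Proof of Theorem 1

Since $L\ge q^{-3q-1}$, Theorem 2 gives
$$\mu(\Omega)=(L+L')\left(1+O\big(q^{\,q+1-b}+4^qq^{3-q}\big)\right).\tag{5}$$
We take $b$ from the following classical results.

* For prime $q$, every blocking set with fewer than $3(q+1)/2$ points contains a line (Blokhuis [2]).
* For $q$ the square of a prime, every blocking set with fewer than $3(q+1)/2$ points contains a line or a Baer subplane (Szőnyi [10]).
* For all sufficiently large $q$, every blocking set with fewer than $q+1+2^{-1/3}q^{2/3}$ points contains a line or a Baer subplane (Blokhuis, Storme and Szőnyi [4]).

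If $q$ is a prime or the square of a prime, take $b=3(q+1)/2$ in (5). As $4^qq^{3-q}=O(q^{-(q+1)/2})$, this gives (2).

For all sufficiently large $q$, the third result allows $b=q+3\sqrt q$. The relative error in (5) is then $O(q^{1-3\sqrt q})$. Since $L'/L=O(q^{2-3\sqrt q})$, this gives (1). The finitely many remaining $q$ are absorbed in the implied constant. ∎

**Remark 1.** The statement in the title needs none of these three results. If a blocking set contains two points of a line and omits a third, the lines through the omitted point show that it has at least $q+2$ points. So $b=q+2$ is always allowed, and (5) gives $\mu(\Omega)=L(1+O(1/q))$. The argument for (4), applied to lines alone, then shows that a proportion $1-O(1/q)$ of transverse-free curves are *trivially transverse-free*, that is, singular at every rational point of some line.

**Remark 2.** The finer error terms themselves imply a lower bound on the size of blocking sets. Let $q$ be prime, and let $B$ be a blocking set containing no line. The event $\Sigma(f)=B$ lies in $\Omega\setminus G$ and has density at least $(1-Nq^{-3})q^{-3|B|}$. By (4), formula (2), or its weaker form in [8], therefore forces $|B|\ge(7/6-o(1))q$. So any proof of Theorem 1 must use or establish a result of Blokhuis's type.
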